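\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Op}{Op}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hg}{\hat\gamma}
\newcommand{\hd}{\hat\delta}
\newcommand{\hx}{\hat\xi}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\td}{\tilde\delta}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
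\newcommand{\Q}{\mathcal{Q}}
\newcommand{\id}{{\rm id}}
\newcommand{\SL}{SL(2,\mathbb{C})}

\begin{document}
\title[]{Generators of the Heisenberg-Lorentz quantum group:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Heisenberg-Lorentz quantum group $\mb G=(A,\Delta)$ is a Rieffel deformation of $\SL$ along a unipotent subgroup. Kasprzak showed that $A$ is generated by four affiliated elements $\ha,\hb,\hg,\hd$, classified the representations of $A$ in their terms and computed their comultiplication. We give a short proof of these results. One explicit approximate unit, which asymptotically commutes with the deformed coordinates, produces all four affiliated elements at once and gives the estimate needed for generation. The comultiplication is read off from a matrix factorization. The proof uses no gluing, no heat kernels and no duality.
\end{abstract}
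\maketitle
\tableofcontents

\section{Introduction}
Woronowicz and Zakrzewski \cite{WZ} listed the Hopf $*$-algebra deformations of $\SL$. Since the generators are unbounded, passing from an entry of their list to a $\C^*$-algebra is a separate problem. It was solved for individual entries in \cite{PW}, \cite{WZ1} and \cite{K1}, and for the Heisenberg-Lorentz relations by Kasprzak in \cite{K2}. The main result of \cite{K2} is the following description of the relevant Rieffel deformation $\mb G=(A,\Delta)$.
\begin{itemize}
\item[1.] The matrix coefficients $\alpha,\beta,\gamma,\delta$ deform to elements $\ha,\hb,\hg,\hd$ affiliated with $A$. The quantized test functions form a core on which they act by explicit differential operators (Theorem \ref{aff} below).
\item[2.] The map $\pi\mapsto(\pi(\ha),\pi(\hb),\pi(\hg),\pi(\hd))$ is a bijection between representations of $A$ and representations of the Heisenberg-Lorentz commutation relations (Theorem \ref{rep}).
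\item[3.] The four elements generate $A$ in the sense of Woronowicz (Theorem \ref{gen}).
\item[4.] The comultiplication acts on them by the classical formulas, and the same formulas define the tensor product of two representations of the relations (Theorem \ref{com} and Corollary \ref{tens}).
\end{itemize}
In \cite{K2} the element $\hg$ comes from functoriality, and $\ha,\hd$ come from representations of the Heisenberg group and an explicit heat semigroup. The element $\hb$ is built separately on the quantum Borel subgroup and on its complement, and the two pieces are glued. Statement 2 is obtained through corepresentations of the dual quantum group. Statement 4 needs, in addition, a case by case study of the domains of sums of tensor products. We know of no other proof.

Here all four statements are proved differently. We write down one sequence of cut-off functions whose deformed commutators with the coordinates tend to zero. It gives statement 1 for the four coordinates simultaneously, and it gives the estimate behind statement 3. It also shows that $\hx$ and $\hx^*$ have a common core, for each generator $\hx$. As a result, every later equality of closed operators reduces to an identity of differential operators.

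The paper is arranged as follows. Section \ref{hopf} recalls the relations and realizes the matrix of generators as a product of three matrices. Section \ref{hilb} recalls which Hilbert space representations are admitted and rewrites them in exponential form. Statements 1--4 are proved, in this order, in Section \ref{calg}. Appendix \ref{AQ} concerns the quantization map and Appendix \ref{AC} contains two lemmas on closed operators. No result of \cite{K2} is used. We rely on the general theory of Rieffel deformation, on the equality of full and reduced twisted crossed products by amenable groups, and on Woronowicz's criterion for generation. Each of these is stated where it is needed.

Several ideas are borrowed. The operators $\Op(\xi)$ and the splitting according to $\gamma=0$ and $\gamma\neq0$ come from \cite{K2}. Our cut-off is modelled on an observation made there, that $\ha^*\ha+\hd^*\hd$ commutes with $\ha\hd$. Dividing a symbol by $\beta$ in order to verify Woronowicz's criterion also has a counterpart there. Proving selfadjointness by cut-offs is classical \cite{Wolf}; for Hilbert modules see \cite{MR} and \cite{vdD}, of whose criteria Lemma \ref{reg} is a variant. Algebras of smooth functions preserved by the multiplicative unitary were used in \cite{Vo}.

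Our terminology is that of \cite{W1} and \cite{W2}. Representations are nondegenerate, Hilbert spaces are separable and $\mb C_*=\mb C\setminus\{0\}$. The set $A^\eta$ of affiliated elements consists of the regular operators on the Hilbert module $A$ \cite{La}. Let $T\in A^\eta$ have a core $\mc D$, let $\varphi\in\Mor(A;B)$ and let $B_0$ be total in $B$. Then $\varphi(T)^*=\varphi(T^*)$, and the elements $\varphi(a)b$ with $a\in\mc D$, $b\in B_0$ span a core of $\varphi(T)$, on which $\varphi(T)\varphi(a)b=\varphi(Ta)b$ \cite{W1}. The same holds for representations, with vectors in place of $b$. We write $S\dotplus T$ for the closure of the sum defined on $\D(S)\cap\D(T)$, and $S\ot T$ for the closure of the algebraic tensor product.

\section{Hopf $*$-algebra level}\label{hopf}
Fix $s\in\mb R$. The Hopf $*$-algebra of \cite{WZ} that concerns us has four mutually commuting generators with $\ha\hd-\hb\hg=1$. The generator $\hg$ is central, $\ha$ commutes with $\hd^*$, and
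\begin{equation}\label{rel}
\begin{gathered}
{}[\ha,\ha^*]=-s\hg^*\hg,\qquad[\hd,\hd^*]=s\hg^*\hg,\qquad[\hb,\hb^*]=s(\ha^*\ha-\hd\hd^*),\\
[\ha,\hb^*]=-s\hg\hd^*,\qquad[\hb,\hd^*]=s\hg^*\ha .
\end{gathered}
\end{equation}
The comultiplication is that of a matrix group.

Let $G=\SL$ and put
\[
u=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \nu=-\frac s4 .
\]
The letter $\xi$ always stands for one of the four coordinates. The shifts $L_xf(g)=f(n(-x)g)$ and $R_xf(g)=f(g\,n(x))$ are unitary on $L^2(G)$. They have the form $L_x=e^{i\Im(x\partial_l)}$ and $R_x=e^{i\Im(x\partial_r)}$ with commuting normal operators $\partial_l,\partial_r$. On smooth functions
\begin{equation}\label{fields}
\begin{aligned}
\partial_l&=-2(\gamma\partial_\alpha+\delta\partial_\beta),&\qquad \partial_l^*&=2(\bar\gamma\partial_{\bar\alpha}+\bar\delta\partial_{\bar\beta}),\\
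\partial_r&=2(\gamma\partial_\delta+\alpha\partial_\beta),&\partial_r^*&=-2(\bar\gamma\partial_{\bar\delta}+\bar\alpha\partial_{\bar\beta}).
\end{aligned}
\end{equation}
The fields $\partial_l^*,\partial_r^*$ commute with each other and with holomorphic functions. Define
\begin{equation}\label{fact}
\Op(u)=n(\nu\partial_l^*)\;u\;n(\nu\partial_r^*).
\end{equation}
Its entries are the differential operators of \cite{K2}:
\begin{equation}\label{op}
\begin{aligned}
\Op(\alpha)&=\alpha+\nu\gamma\partial_l^*,&\qquad\Op(\beta)&=\beta+\nu\delta\partial_l^*+\nu\alpha\partial_r^*+\nu^2\gamma\partial_l^*\partial_r^*,\\
\Op(\gamma)&=\gamma,&\Op(\delta)&=\delta+\nu\gamma\partial_r^* .
\end{aligned}
\end{equation}
All entries of the three factors in \eqref{fact} commute, so
\begin{equation}\label{det}
\Op(\alpha)\Op(\delta)-\gamma\Op(\beta)=1 .
\end{equation}
We write $\xi\star f=\Op(\xi)f$, and $f\star\xi$ for the same expression with $\nu$ replaced by $-\nu$. The formal adjoint of $\Op(\xi)$ is $f\mapsto\bar\xi\star f:=\overline{\bar f\star\xi}$. These are special cases of the deformed product recalled in Appendix \ref{AQ}.

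\section{Hilbert space level}\label{hilb}
A unitary representation of the Heisenberg group $\mb H$ amounts to a selfadjoint operator $\mu$ and a strongly continuous family of unitaries $(U_z)_{z\in\mb C}$ which commute with $\mu$ and satisfy
\[
U_zU_{z'}=\exp\bigl(-\tfrac i4\,\mu\,\Im(z\bar z')\bigr)U_{z+z'} .
\]
Its \emph{complex generator} $a$ is the closure of $2\partial_zU_z|_{z=0}$, defined on the smooth vectors. On these vectors $a^*=-2\partial_{\bar z}U_z|_{z=0}$ and $[a,a^*]=\mu$. The pair $(a,\mu)$ is called an \emph{infinitesimal representation} of $\mb H$. Two closed operators \emph{strongly commute} if the von Neumann algebras they generate commute. Their product is then the closure of their composition.

\begin{defin}[\cite{K2}]\label{quad}
Let $\ta,\tb,\tg,\td$ be closed operators on $\mc H$, with $\tg$ normal. Put $\mc H_0=\ker\tg$ and $\mc H_1=\mc H_0^\perp$. The quadruple is a \emph{representation of the Heisenberg-Lorentz commutation relations} if each operator is a direct sum $\tilde\xi_0\oplus\tilde\xi_1$ along $\mc H_0\oplus\mc H_1$ and the following hold.
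\begin{itemize}
\item[1.] The operator $\ta_0$ is normal, is injective and strongly commutes with $\tb_0$. The pair $(\tb_0,s(|\ta_0|^2-|\ta_0|^{-2}))$ is an infinitesimal representation of $\mb H$, and $\td_0=\ta_0^{-1}$.
\item[2.] The operators $\ta_1,\tg_1,\td_1$ strongly commute in pairs. The pairs $(\ta_1,-s|\tg_1|^2)$ and $(\td_1,s|\tg_1|^2)$ are infinitesimal representations of $\mb H$, and $\tb_1=\tg_1^{-1}(\ta_1\td_1-1)$.
\end{itemize}
\end{defin}

The two conditions have the same exponential form.

\begin{defin}
Let $\mu=(\mu_1,\dots,\mu_d):\mb C_*\to\mb R^d$ be smooth. A \emph{Weyl system of type $\mu$} consists of an injective normal operator $\tilde t$ and a strongly continuous family of unitaries $(U_z)_{z\in\mb C^d}$ which commute with $\tilde t$ and satisfy
\begin{equation}\label{weyl}
U_zU_{z'}=\exp\Bigl(-\tfrac i4\sum_k\mu_k(\tilde t\,)\,\Im(z_k\bar z_k')\Bigr)U_{z+z'} .
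\end{equation}
The complex generator of the restriction of $U$ to the $k$-th axis is denoted by $\tilde w_k$.
\end{defin}

We need two types, with $d=1$ and $d=2$ respectively:
\[
\mu^0(t)=s(|t|^2-|t|^{-2}),\qquad \mu^1(t)=(-s|t|^2,\,s|t|^2).
\]

\begin{lem}\label{data}
Representations of the Heisenberg-Lorentz commutation relations on $\mc H$ correspond bijectively to decompositions $\mc H=\mc H_0\oplus\mc H_1$ with a Weyl system of type $\mu^j$ on each $\mc H_j$. The correspondence is $(\tilde t,\tilde w_1)=(\ta_0,\tb_0)$ on $\mc H_0$ and $(\tilde t,\tilde w_1,\tilde w_2)=(\tg_1,\ta_1,\td_1)$ on $\mc H_1$.
\end{lem}
\begin{proof}
Let $a$ be the complex generator of $(U_z)_{z\in\mb C}$. The operator $\frac12(za-\bar za^*)$ on $\D(a)\cap\D(a^*)$ is skew-symmetric. On the smooth vectors it agrees with the generator of the group $\mb R\ni c\mapsto U_{cz}$, and these vectors are a core for that generator. Its closure is therefore the generator, and so $a$ determines $U$. Conversely, $U$ determines $\mu$ and $a$. Both constructions respect unitary equivalence, so $a$ and $\{U_z\}$ generate the same von Neumann algebra.

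Thus the strong commutativity in Definition \ref{quad} means that the corresponding unitaries commute with $\tilde t$ and, on $\mc H_1$, that the two families commute with each other. In the latter case their product satisfies \eqref{weyl}. The remaining operators $\td_0$ and $\tb_1$ are prescribed by the others.
\end{proof}

\section{$\C^*$-algebra level}\label{calg}
We deform $G$ along the subgroup $n(\mb C)$, using the bicharacter $\Psi(p,q)=e^{i\nu\Im(p\bar q)}$. Define unitaries on $L^2(G\times G)$ by
\begin{equation}\label{W}
X=e^{i\nu\Im(\partial_r\ot\partial_r^*)},\quad Y=e^{i\nu\Im(\partial_r\ot\partial_l^*)},\quad (VF)(g,g')=F(gg',g'),\quad W=YVX .
\end{equation}
By the general theory of \cite{K1}, $W$ is the multiplicative unitary of the deformed quantum group $\mb G=(A,\Delta)$. The algebra $A\subset\B(L^2(G))$ is the norm closure of the set of slices $(\omega\ot\id)W$, and $\Delta\in\Mor(A;A\ot A)$ is given by $\Delta(a)=W(a\ot1)W^*$.

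\begin{rem}
The arXiv version of \cite{K2} displays $\Psi$ with $+s/4$ in place of $\nu$. With the conventions \eqref{W}, it is $\nu=-s/4$ that agrees with \eqref{rel}, with \eqref{op} and with the twisted dual action by which $A$ is defined there. The other sign amounts to replacing $s$ by $-s$.
\end{rem}

Let $\mc B$ be the Fr\'echet space of bounded continuous functions on $G$ whose iterated derivatives along the four fields \eqref{fields} are all bounded and continuous. Let $\mc S\subset\mc B$ be the Schwartz space of $G$. By Appendix \ref{AQ}, the quantization map $\Q$ is a continuous unital $*$-homomorphism from $(\mc B,\star)$ to $\B(L^2(G))$, and $\Q(\C_c^\infty(G))$ is dense in $A$. Moreover $\mc S\star\mc S\subset\mc S$, and
\begin{equation}\label{move}
\Q(f)\,\Q(\xi\star h)=\Q(f\star\xi)\,\Q(h)\qquad\text{whenever } f\in\mc S\text{ and } h,\ \xi\star h\in\mc B .
\end{equation}

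\subsection{Cut-off functions}
Affiliation and generation will both follow from the next lemma.

\begin{lem}\label{cut}
There are real functions $\psi_n\in\mc B$ and $\chi_n\in\C_c^\infty(G)$, and functions $h_n^\xi\in\mc B$ with $\xi\star h_n^\xi\in\mc B$, such that $(\chi_n)$ is bounded in $\mc B$ and the following sequences tend to $0$ in $\mc B$:
\begin{itemize}
\item[1.] $\xi\star\chi_n-\chi_n\star\xi$ and $h_n^\xi$, for each coordinate $\xi$;
\item[2.] $1-\psi_n-\alpha\star h_n^\alpha-\gamma\star h_n^\gamma-\delta\star h_n^\delta$;
\item[3.] $\psi_n-\chi_n-\beta\star h_n^\beta$.
\end{itemize}
\end{lem}
\begin{proof}
For a smooth function $F$ on $\mb C^4$ let $F_{(n)}$ be the restriction to $G$ of
\[
F(\alpha/n^3,\ \beta/n^7,\ \gamma/n,\ \delta/n^3).
\]
Call $F$ \emph{admissible} if it is bounded together with each of its partial derivatives and is of one of three kinds:
\begin{itemize}
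\item[(a)] $F$ depends only on $\gamma$;
\item[(b)] $F$ does not depend on $\beta$, and $\gamma$ is bounded on its support;
\item[(c)] $\alpha,\gamma,\delta$ are bounded on its support.
\end{itemize}
By \eqref{fields},
\[
\partial_l^*F_{(n)}=2n^{-2}(\bar\gamma\,\partial_{\bar\alpha}F)_{(n)}+2n^{-4}(\bar\delta\,\partial_{\bar\beta}F)_{(n)} ,
\]
and the other three fields obey formulas of the same shape. If $F$ is admissible, the two functions in brackets are admissible of the same kind. By iteration, the sequence $F_{(n)}$ is bounded in $\mc B$. Write $O(n^k)$ for $n^k$ times a sequence bounded in $\mc B$. In \eqref{op} each derivative contributes $n^{-2}$, a factor $\gamma$ contributes $n$, and a factor $\alpha$ or $\delta$ contributes $n^3$. Hence
\begin{equation}\label{est}
\begin{aligned}
\xi\star F_{(n)}-\xi F_{(n)}&=O(n^{-1})&&\text{for }\xi\in\{\alpha,\delta\}\text{ and $F$ of kind (b) or (c)},\\
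\beta\star F_{(n)}-\beta F_{(n)}&=O(n)&&\text{for $F$ of kind (c)} .
\end{aligned}
\end{equation}
The same holds for products in the opposite order. Also $\gamma\star f=f\star\gamma=\gamma f$.

Take a real $\theta\in\C_c^\infty(\mb R)$ equal to $1$ near $0$. With $m=|\alpha|^2+|\delta|^2$, put
\begin{gather*}
\varphi=\theta(|\gamma|^2),\qquad\psi=\varphi\,\theta(m),\qquad\chi=\psi\,\theta(|\beta|^2),\\
H^\gamma=\frac{1-\varphi}{\gamma},\qquad H^\alpha=\frac{(\varphi-\psi)\bar\alpha}{m},\qquad H^\delta=\frac{(\varphi-\psi)\bar\delta}{m},\qquad H^\beta=\frac{\psi-\chi}{\beta}.
\end{gather*}
Both $H^\xi$ and $\xi H^\xi$ are admissible: of kind (a) for $\gamma$, of kind (b) for $\alpha$ and $\delta$, and of kind (c) for $\beta$. The functions $\psi$ and $\chi$ are of kinds (b) and (c). Set $\psi_n=\psi_{(n)}$, $\chi_n=\chi_{(n)}$ and $h_n^\xi=n^{-k}H^\xi_{(n)}$, where $n^k$ is the number by which $\xi$ is divided in the rescaling. Then $h_n^\xi\to0$ and $\xi h_n^\xi=(\xi H^\xi)_{(n)}$. With pointwise products in place of $\star$, the expressions in 2 and 3 vanish identically. By \eqref{est}, passing to $\star$ changes them by $O(n^{-4})$ and $O(n^{-6})$ respectively.

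The commutators of $\chi_n$ with $\alpha,\gamma,\delta$ tend to $0$ by \eqref{est}. In the commutator with $\beta$ the second order terms cancel:
\[
\beta\star f-f\star\beta=4\nu\,\bar\gamma\,(\delta\partial_{\bar\alpha}-\alpha\partial_{\bar\delta})f+4\nu\,(|\delta|^2-|\alpha|^2)\,\partial_{\bar\beta}f .
\]
The field $\delta\partial_{\bar\alpha}-\alpha\partial_{\bar\delta}$ annihilates $m$, and hence $\chi_n$. For $f=\chi_n$ the last term equals $4\nu n^{-1}\bigl((|\delta|^2-|\alpha|^2)\partial_{\bar\beta}\chi\bigr)_{(n)}$, which is $O(n^{-1})$.
\end{proof}

From now on $e_n=\Q(\chi_n)$. This is a bounded sequence of selfadjoint elements of $A$.

\subsection{Affiliated elements $\ha,\hb,\hg,\hd$}

\begin{thm}\label{aff}
For each coordinate $\xi$ there is a unique $\hx\in A^\eta$ such that $\Q(\C_c^\infty(G))$ is a core of both $\hx$ and $\hx^*$, and
\[
\hx\,\Q(f)=\Q(\Op(\xi)f),\qquad\hx^*\Q(f)=\Q(\bar\xi\star f)\qquad(f\in\mc S).
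\]
\end{thm}
\begin{proof}
By \eqref{move}, $\Q(f)^*\Q(\xi\star h)=\Q(\bar\xi\star f)^*\Q(h)$ for $f,h\in\mc S$. Since $\Q(\mc S)$ is dense in $A$, the two formulas define closable operators on $\Q(\mc S)$. Their closures $T$ and $T'$ satisfy $T'\subset T^*$. They are $A$-linear, because $\xi\star(f\star h)=(\xi\star f)\star h$, and likewise for $\bar\xi$. The space $\Q(\C_c^\infty(G))$ is a core of both, because $\C_c^\infty(G)$ is dense in $\mc S$.

Adding points 2 and 3 of Lemma \ref{cut} and using \eqref{move}, we get for $f\in\mc S$
\[
\Q(f)(1-e_n)=\sum_\xi\Q(f\star\xi)\,\Q(h_n^\xi)+o(1)\longrightarrow0 .
\]
So $(e_n)$ is an approximate unit of $A$. By point 1 of the same lemma,
\[
Te_n-(T'e_n)^*=\Q(\xi\star\chi_n-\chi_n\star\xi)\longrightarrow0 .
\]
Lemma \ref{reg} now gives $T\in A^\eta$ and $T^*=T'$.
\end{proof}

\subsection{Representations of $A$}
The shifts $L_x,R_y$ preserve the sets $G_0=\{\gamma=0\}$ and $G_1=\{\gamma\ne0\}$. Let $A_0$ and $A_1$ be the deformations of $\C_0(G_0)$ and $\C_0(G_1)$. Each $G_j$ is a product $\mb C_*\times\mb C^d$, with coordinates
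\[
(t,w)=(\alpha,\beta)\ \text{ on }G_0,\qquad (t,w)=(\gamma,(\alpha,\delta))\ \text{ on }G_1 .
\]
The operator $L_xR_y$ translates $w$ by $-x/\alpha+y\alpha$ on $G_0$, and by $(-\gamma x,\gamma y)$ on $G_1$.

\begin{lem}\label{flat}
Representations $\pi$ of $A_j$ correspond bijectively to Weyl systems of type $\mu^j$. For $f\in\C_c^\infty(G_j)$ and $\zeta\in\C^\infty(\mb C_*)$, the operators $\zeta(\tilde t\,)$, $\tilde w_k$ and $\tilde w_k^*$ act on a vector $\pi(\Q(f))v$ by replacing $f$ with $\zeta(t)f$, $w_k\star f$ and $\bar w_k\star f$ respectively.
\end{lem}
\begin{proof}
Let $\ep_z=\exp(i\Im\sum_kz_kw_k)$. For fixed $t$ this is an eigenfunction of the shifts, of frequency $q=(-z/\alpha,z\alpha)$ on $G_0$ and $q=(-\gamma z_1,\gamma z_2)$ on $G_1$. In both cases \eqref{eig} gives
\begin{equation}\label{regw}
(\ep_z\star\phi)(t,w)=\ep_z(w)\,\phi\bigl(t,\,w+\tfrac14\mu^j(t)\bar z\bigr),
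\end{equation}
where $\mu^j(t)\bar z$ is taken componentwise. Together with multiplication by $t$, the operators \eqref{regw} form a Weyl system of type $\mu^j$ on $L^2(G_j)$. Consider the twisted crossed product of $\C_0(\mb C_*)$ by $\mb C^d$, with the trivial action and the cocycle of \eqref{weyl}. The Fourier transform in $w$ turns our Weyl system into the regular representation of this crossed product.

Write $f\in\C_c^\infty(G_j)$ as $\int\check f(t,z)\ep_z\,dz$. Then $\Q(f)\phi=\int\check f(t,z)\,(\ep_z\star\phi)\,dz$, and the functions $\check f$ are dense in $L^1(\mb C^d,\C_0(\mb C_*))$. Hence $A_j$ is the reduced twisted crossed product. For an amenable group it coincides with the full one, whose representations are exactly the integrated forms of covariant pairs \cite{PR}. Here the covariant pairs are the Weyl systems. This gives the bijection, with
\[
\pi(\Q(f))=\int\check f(\tilde t,z)\,U_z\,dz .
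\]
It follows that $\zeta(\tilde t\,)\pi(\Q(f))=\pi(\Q(\zeta(t)f))$ and $U_z\pi(\Q(f))=\pi(\Q(\ep_z\star f))$. By \eqref{regw}, the map $z\mapsto\ep_z\star f\in\C_c^\infty(G_j)$ is smooth, so $\pi(\Q(f))v$ is a smooth vector. Applying $2\partial_{z_k}$ and $-2\partial_{\bar z_k}$ at $z=0$ gives the formulas for $\tilde w_k$ and $\tilde w_k^*$.
\end{proof}

\begin{thm}\label{rep}
The map $\pi\mapsto(\pi(\ha),\pi(\hb),\pi(\hg),\pi(\hd))$ is a bijection from $\Rep(A;\mc H)$ onto the set of representations of the Heisenberg-Lorentz commutation relations on $\mc H$.
\end{thm}
\begin{proof}
By (Q2) of Appendix \ref{AQ}, $A_1$ is an ideal of $A$ with quotient $A_0$. So to give $\pi$ is the same as to give a decomposition $\mc H=\mc H_0\oplus\mc H_1$, where $\mc H_1=\overline{\pi(A_1)\mc H}$, and a representation $\pi_j$ of $A_j$ on each $\mc H_j$. We regard $\pi_0$ and $\pi_1$ also as representations of $A$. Lemmas \ref{flat} and \ref{data} now put the representations $\pi$ in bijection with the quadruples $(\ta,\tb,\tg,\td)$. It remains to show that $\pi_j(\hx)=\tilde\xi_j$.

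Let $\mc D_j$ be spanned by the vectors $\pi_j(\Q(f))v$ with $f\in\C_c^\infty(G_j)$ and $v\in\mc H_j$. We claim that $\mc D_j$ is a core of $\pi_j(\hx)$ and of its adjoint, and that they act on it by $f\mapsto\xi\star f$ and $f\mapsto\bar\xi\star f$. For $j=0$ this follows from Theorem \ref{aff}, because restriction maps $\C_c^\infty(G)$ onto $\C_c^\infty(G_0)$ and commutes with these two operations. For $j=1$ choose $\zeta_n\in\C_c^\infty(\mb C_*)$ with $0\le\zeta_n\le1$ and $\zeta_n\to1$ pointwise. If $f\in\C_c^\infty(G)$, then $\zeta_n(\gamma)f\in\C_c^\infty(G_1)$ and $\Q(\zeta_n(\gamma)f)=\zeta_n(\gamma)\Q(f)$. Therefore
\[
\pi_1(\Q(\zeta_n(\gamma)f))=\zeta_n(\tilde t\,)\,\pi_1(\Q(f))\longrightarrow\pi_1(\Q(f))\quad\text{strongly}.
\]
Multiplication by $\zeta_n(\gamma)$ commutes with both operations, so the claim follows from Theorem \ref{aff} again.

By Lemma \ref{flat}, $\tilde\xi_j$ and $\tilde\xi_j^*$ act on $\mc D_j$ by the same formulas. On $G_0$ we use here that $\Op(\alpha)=t$, $\Op(\gamma)=0$ and $\Op(\delta)=t^{-1}$. For $\tb_1=\tg_1^{-1}(\ta_1\td_1-1)$ we use \eqref{det} and its formal adjoint, together with the invariance of $\mc D_1$ under $\ta_1,\td_1,\tg_1^{-1}$ and their adjoints. Lemma \ref{sand} gives $\tilde\xi_j=\pi_j(\hx)$.
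\end{proof}

\subsection{Generation of $A$}
We use Woronowicz's criterion \cite[Theorem 3.3]{W2}. Elements $T_1,\dots,T_k\in A^\eta$ generate $A$ provided that they separate the representations of $A$ and that some finite product of multipliers of the form $(1+T_i^*T_i)^{-1}$ or $(1+T_iT_i^*)^{-1}$ belongs to $A$.

\begin{thm}\label{gen}
The $\C^*$-algebra $A$ is generated by $\ha,\hb,\hg,\hd$.
\end{thm}
\begin{proof}
Representations are separated by Theorem \ref{rep}. Put $\rho_\xi=(1+\hx\hx^*)^{-1}$, and suppose that $h$ and $\xi\star h$ lie in $\mc B$. The adjoint of \eqref{move} says that $\Q(\xi\star h)^*a=\Q(h)^*\hx^*a$ for $a$ in a core of $\hx^*$, hence for all $a\in\D(\hx^*)$. Take $a\in\rho_\xi A$. Since $\|\hx^*\rho_\xi\|\le1$, we obtain
\begin{equation}\label{div}
\|\rho_\xi\,\Q(\xi\star h)\|\le\|\Q(h)\| .
\end{equation}
The positive contractions $\rho_\alpha,\rho_\gamma,\rho_\delta$ commute, by Theorem \ref{rep} applied to the representation on $L^2(G)$. Let $\rho$ be their product. Any of the three can be made its last factor, so \eqref{div} and Lemma \ref{cut} give
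\[
\|\rho\,(1-\Q(\psi_n))\|\to0,\qquad\|\rho_\beta(\Q(\psi_n)-e_n)\|\to0 .
\]
Taking the adjoint in the first limit, we find
\[
\rho_\beta\,\rho=\lim_n\rho_\beta\,\Q(\psi_n)\,\rho=\lim_n\rho_\beta\,e_n\,\rho\in A .\qedhere
\]
\end{proof}

\subsection{Comultiplication}

\begin{thm}\label{com}
The following equalities of operators hold on $A\ot A$, and also in every representation of the form $\pi\ot\pi'$:
\begin{equation}\label{comf}
\begin{aligned}
\Delta(\ha)&=\ha\ot\ha\dotplus\hb\ot\hg,&\qquad\Delta(\hb)&=\ha\ot\hb\dotplus\hb\ot\hd,\\
\Delta(\hg)&=\hg\ot\ha\dotplus\hd\ot\hg,&\Delta(\hd)&=\hg\ot\hb\dotplus\hd\ot\hd .
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
Let $\mc S_2$ be the Schwartz space of $G\times G$. The operators $X$ and $Y$ are automorphisms of $\mc S_2$ by Lemma \ref{chirp}, and $V$ is one because it is an algebraic change of variables. Let $u_k,l_k,r_k$ denote $u,\nu\partial_l^*,\nu\partial_r^*$ acting on the $k$-th variable. From the definition of $V$,
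\[
Vu_1V^*=u_1u_2,\qquad Vl_1V^*=l_1,\qquad V(r_1+r_2)V^*=r_2 .
\]
Together with Lemma \ref{chirp}, this shows that conjugation by $X$, $V$ and $Y$ in turn acts on $\mc S_2$ as follows:
\begin{align*}
n(l_1)\,u_1\,n(r_1)&\ \longmapsto\ n(l_1)\,u_1\,n(r_1+r_2)\ \longmapsto\ n(l_1)\,u_1u_2\,n(r_2)\\
&\ \longmapsto\ n(l_1)\,u_1\,n(l_2)\,n(r_1)\,u_2\,n(r_2).
\end{align*}
The matrices $n(l_2)$ and $n(r_1)$ commute. So by \eqref{fact}, for $\xi=u_{ij}$,
\begin{equation}\label{int}
W(\Op(\xi)\ot1)=P\,W\quad\text{on }\mc S_2,\qquad\text{where }P=\sum_k\Op(u_{ik})\ot\Op(u_{kj}).
\end{equation}
Since $W$ is unitary and $W\mc S_2=\mc S_2$, the formal adjoints are intertwined in the same way.

For $f,\phi,\phi'\in\mc S$ put $F=W((f\star\phi)\ot\phi')\in\mc S_2$. Then $F=\Delta(\Q(f))\,W(\phi\ot\phi')$, and Lemma \ref{ideal} gives
\begin{equation}\label{core}
\Q(F)=\Delta(\Q(f))\;\Q(W(\phi\ot\phi')).
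\end{equation}
The functions $W(\phi\ot\phi')$ are total in $\mc S_2$, so their quantizations are total in $A\ot A$. By Theorem \ref{aff}, the elements \eqref{core} therefore span a core $\mc D$ of both $\Delta(\hx)$ and $\Delta(\hx)^*$. Applying $\Delta(\hx)$ to \eqref{core} replaces $f$ by $\xi\star f$, so by \eqref{int}
\[
\Delta(\hx)\,\Q(F)=\Q\bigl(W(\Op(\xi)(f\star\phi)\ot\phi')\bigr)=\Q(PF).
\]
In the same way $\Delta(\hx)^*\Q(F)=\Q(P^\dagger F)$, where $P^\dagger$ is the formal adjoint of $P$.

Now approximate $F$ in $\mc S_2$ by finite sums of elementary tensors. This shows that $\Q(F)$ lies in the domain of each $\hat u_{ik}\ot\hat u_{kj}$ and of its adjoint, and that the sum $S=\sum_k\hat u_{ik}\ot\hat u_{kj}$ satisfies $S\Q(F)=\Q(PF)$ and $S^*\Q(F)=\Q(P^\dagger F)$. By Lemma \ref{sand}, the closure of $S$ is $\Delta(\hx)$. In a representation $\pi\ot\pi'$ on $\mc H\ot\mc H'$, the argument of this paragraph applies to the core spanned by $(\pi\ot\pi')(\mc D)(\mc H\ot\mc H')$.
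\end{proof}

\begin{cor}\label{tens}
Let $(\tilde u_{ij})$ and $(\tilde u_{ij}')$ be representations of the Heisenberg-Lorentz commutation relations on $\mc H$ and $\mc H'$. Then the four operators $\tilde u_{i1}\ot\tilde u'_{1j}\dotplus\tilde u_{i2}\ot\tilde u'_{2j}$ form such a representation on $\mc H\ot\mc H'$.
\end{cor}
\begin{proof}
By Theorem \ref{rep} the two quadruples come from representations $\pi$ and $\pi'$ of $A$. Apply Theorems \ref{com} and \ref{rep} to $(\pi\ot\pi')\circ\Delta$.
\end{proof}

\appendix

\section{Quantization map}\label{AQ}
For $v=(x,y)$ and $p=(p_1,p_2)$ in $\mb C^2$ put
\[
\lambda_v=L_xR_y,\qquad\langle p,v\rangle=\Im(p_1x+p_2y),\qquad Jp=(-\nu\bar p_1,\nu\bar p_2).
\]
The map $J$ is skew for this pairing. Rieffel's product is the oscillatory integral
\begin{equation}\label{star}
f\star h=(2\pi)^{-4}\iint(\lambda_{Jp}f)(\lambda_vh)\,e^{-i\langle p,v\rangle}\,dp\,dv .
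\end{equation}
Exchanging $f$ and $h$ amounts to replacing $J$ by $-J$. We say that $e$ has frequency $q$ if $\lambda_ve=e^{i\langle q,v\rangle}e$. In that case
\begin{equation}\label{eig}
f\star e=(\lambda_{Jq}f)\,e,\qquad e\star f=e\,\lambda_{-Jq}f .
\end{equation}
Since $\lambda_{Jp}u=n(\nu\bar p_1)\,u\,n(\nu\bar p_2)$, the products with a coordinate are the differential operators of Section \ref{hopf}.

Let $N$ be $G$, $G_0$ or $G_1$, with a smooth invariant measure, and define $\mc B(N)$ as we defined $\mc B$. We quote three general facts.
\begin{itemize}
\item[(Q1)] For $f\in\mc B(N)$, the map $\phi\mapsto f\star\phi$ on the $\lambda$-smooth vectors of $L^2(N)$ extends to a bounded operator $\Q(f)$. The map $\Q$ is a continuous unital $*$-homomorphism on $(\mc B(N),\star)$. The closure of $\Q(\C_c^\infty(N))$ is a faithful copy of Rieffel's deformation of $\C_0(N)$. See \cite[Chapter 4]{R} and \cite[Section 2]{BLS}, and \cite{Ne} for the equivalence with the approach of \cite{K1}. The same holds for $G\times G$ with $J\oplus J$, where $\Q(f\ot h)=\Q(f)\ot\Q(h)$.
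\item[(Q2)] Deformation preserves equivariant short exact sequences \cite[Theorem 7.7]{R}. So $\Q(f)\mapsto\Q(f|_{G_0})$ extends to a surjection from the deformation of $\C_0(G)$ onto $A_0$, with kernel $A_1$.
\item[(Q3)] Pulled back to $\mb C^2$ along an orbit, $\star$ is the Moyal product. This product is associative on the functions whose derivatives are all $O((1+|v|)^k)$, for some $k$ independent of the order \cite[Section 18.5]{Ho}. Hence associativity holds when the factors are polynomials or elements of $\mc B$. In particular \eqref{move} holds.
\end{itemize}

The Schwartz space of a smooth real affine algebraic variety consists of the smooth functions that stay bounded under every algebraic differential operator. It is a Fr\'echet space in which $\C_c^\infty$ is dense. It is invariant under algebraic isomorphisms, and restriction to a closed subvariety is continuous. The Schwartz space of a product is the completed tensor product of those of the factors \cite{dC}, \cite{AG}. Below, a subscript $1$ or $2$ indicates the variable on which an operator acts.

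\begin{lem}\label{chirp}
Let $D,D'\in\{\partial_l,\partial_r\}$, $c\in\mb R$ and $Z=e^{ic\Im(D\ot D'^*)}$. Then $Z$ is a topological automorphism of the Schwartz space of $G\times G$, and it commutes with the fields \eqref{fields} in both variables. On this space
\[
Zu_1Z^*=u_1\,n(cD_2'^*)\ \text{ if }D=\partial_r,\qquad Zu_2Z^*=n(cD_1^*)\,u_2\ \text{ if }D'=\partial_l .
\]
\end{lem}
\begin{proof}
Every $g\in G$ is uniquely a product $\kappa\,n(x)$ with
\[
\kappa=\begin{pmatrix}\alpha&-\bar\gamma/\sigma\\ \gamma&\bar\alpha/\sigma\end{pmatrix},\qquad x=\frac{\bar\alpha\beta+\bar\gamma\delta}{\sigma},\qquad\sigma=|\alpha|^2+|\gamma|^2 .
\]
This is a real algebraic isomorphism of $G$ with $(\mb C^2\setminus\{0\})\times\mb C$, in which $R_y$ is translation of $x$ by $y$. Factoring $g^{-1}$ instead gives coordinates $g=n(-x)\kappa^{-1}$ in which $L_y$ is that translation. Use the coordinates adapted to $D$ in the first variable and those adapted to $D'$ in the second. After the Fourier transform in $(x_1,x_2)$, the operator $Z$ is multiplication by $e^{ic\Im(p_1\bar p_2)}$. So it is an automorphism of the Schwartz space and commutes with $\kappa_1$ and $\kappa_2$. Moreover $Zx_1Z^*=x_1+cD_2'^*$ and $Zx_2Z^*=x_2-cD_1^*$, which gives the two formulas. Finally, $Z$ commutes with the fields because all the shifts commute.
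\end{proof}

By \eqref{star}, for $f,h\in\mc S$ the product $f\star h$ is the restriction to the diagonal of
\[
e^{-i\nu\Im(\partial_l\ot\partial_l^*)}\,e^{i\nu\Im(\partial_r\ot\partial_r^*)}(f\ot h).
\]
Hence $\mc S\star\mc S\subset\mc S$. The next lemma confirms that $\Q$ is the quantization map of \cite{K1} and \cite{K2}.

\begin{lem}
If $\omega=\langle f_1|\cdot|f_2\rangle$ with $f_1,f_2\in\C_c^\infty(G)$, then $(\omega\ot\id)W=\Q((\omega\ot\id)V)$. Consequently $A$ is the closure of $\Q(\C_c^\infty(G))$.
\end{lem}
\begin{proof}
The action on $G_1$ is free and proper. So the Fourier transform along the orbits writes $\phi\in\C_c^\infty(G_1)$ as $\int\phi_p\,dp$, with $\phi_p$ of frequency $p$. The operator $VX$ takes $f_2\ot\phi_p$ to
\[
(g,g')\mapsto f_2(gg'n(\nu\bar p_2))\,\phi_p(g').
\]
This is an eigenfunction of $\partial_r\ot1+1\ot\partial_l$ with eigenvalue $p_1$. Since $\Im(\partial_r\partial_r^*)=0$, we may replace $1\ot\partial_l$ by this sum in the definition of $Y$. Thus $Y$ acts on the eigenfunction as $R_{\nu\bar p_1}\ot1$. Integrating over $p$ and using \eqref{eig}, we get
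\[
W(f_2\ot\phi)(g,\cdot)=f_2(g\,\cdot)\star\phi .
\]
Integration against $\overline{f_1(g)}$ gives the formula. The functionals $\omega$ are total in $\B(L^2(G))_*$, and the convolutions $(\omega\ot\id)V$ are total in $\C_c^\infty(G)$. This gives the last assertion.
\end{proof}

\begin{lem}\label{ideal}
Let $b\in\M(A\ot A)$, and suppose that $F$ and $bF$ are Schwartz functions on $G\times G$. Then $b\,\Q(F)=\Q(bF)$.
\end{lem}
\begin{proof}
Let $\Phi=\phi\ot\phi'$ with $\phi,\phi'\in\mc S$. Right $\star$-multiplication by $\Phi$ is bounded on $L^2(G\times G)$, by (Q1) for $-J$. By associativity it commutes with $A\ot A$, hence with $b$. So $b\,\Q(F)\Phi=b(F\star\Phi)=(bF)\star\Phi=\Q(bF)\Phi$.
\end{proof}

\section{Closed operators}\label{AC}

\begin{lem}\label{reg}
Let $T,T'$ be closed, densely defined $A$-linear operators on a $\C^*$-algebra $A$, with $T'\subset T^*$. Suppose that $A$ has a bounded selfadjoint approximate unit $(e_n)$ in $\D(T)\cap\D(T')$ with $\|Te_n-(T'e_n)^*\|\to0$. Then $T\in A^\eta$ and $T^*=T'$.
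\end{lem}
\begin{proof}
The operator $S=\left(\begin{smallmatrix}0&T'\\T&0\end{smallmatrix}\right)$ on $A\oplus A$ is closed and symmetric. The operators $S_n=Se_n$ are $2\times2$ matrices over $A$, and $\|S_n-S_n^*\|\to0$. For large $n$ the inverse $K_n=(S_n\pm i)^{-1}$ therefore exists, and $\|K_n\|\le2$. Symmetry of $S$ gives $e_nS_n=S_n^*e_n$. Hence $[S_n,e_n]=(S_n-S_n^*)e_n\to0$ in norm, and so $[e_n,K_n]=K_n[S_n,e_n]K_n\to0$. For $a\in A\oplus A$,
\[
(S\pm i)\,e_nK_na=a\mp i(1-e_n)K_na=a\mp iK_n(1-e_n)a\pm i[e_n,K_n]a\longrightarrow a .
\]
Thus $S\pm i$ have dense range. They are closed and bounded below, so they are onto. It follows that $S=S^*$ and that $1+S^2$ is onto. In other words, $T^*=T'$ and $1+T^*T$ is onto, so $T$ is regular.
\end{proof}

\begin{lem}\label{sand}
Let $T$ be a closed densely defined operator on a Hilbert space, or an element affiliated with a $\C^*$-algebra. Let $\mc D$ be a core of both $T$ and $T^*$. If an operator $S$ satisfies $S\supset T|_{\mc D}$ and $S^*\supset T^*|_{\mc D}$, then $S$ is closable and its closure is $T$.
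\end{lem}
\begin{proof}
The second inclusion gives $S\subset(T^*|_{\mc D})^*=T^{**}=T$. By the first, $\D(S)$ contains a core of $T$.
\end{proof}

\end{document}
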